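# The maximal function class for the Koplienko and higher order trace formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$. We determine the functions $f$ for which the $n$-th Taylor remainder of $f(A+K)$ is trace class for all self-adjoint $A$ and all self-adjoint $K\in S^n$. The condition is that the functions $x\mapsto f^{[n-1]}(x,t,\dots,t)$ be operator Lipschitz uniformly in $t$. The trace formulas of Koplienko and of Potapov–Skripka–Sukochev hold for all these functions. The main step is a two-sided estimate for $f^{[n]}$ as a multilinear Schur multiplier into $S^1$. As an application, the sharp modulus of continuity for $f^{(n)}$ is $1/\log\log(1/r)$.

## 1. Introduction

Fix $n\ge2$. Let $A$ and $K$ be self-adjoint operators on a separable Hilbert space, with $K$ in the Schatten class $S^n$. Put
$$R_n(f;A,K)=f(A+K)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{ds^k}f(A+sK)\Big|_{s=0}.$$
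Koplienko [Ko] for $n=2$, and Potapov, Skripka and Sukochev [PSS] for all $n$, proved that there is $\eta_n\in L^1(\mathbb R)$, depending on $A$ and $K$, such that
$$\operatorname{tr}R_n(f;A,K)=\int_{\mathbb R}f^{(n)}\eta_n \tag{1.1}$$
for sufficiently regular $f$, in particular for $f\in C_c^\infty$.

For the first order formula, Krein asked for the maximal class of admissible functions. Peller [P2] proved that it is the class of operator Lipschitz functions. For $n\ge2$ the best previous results are the following.

* Formula (1.1) holds on the Besov class $B^n_{\infty1}$, by Peller [P1] for $n=2$ and Aleksandrov–Peller [AP1] in general. A further sufficient class containing $B^n_{\infty1}$ is given in [CCGP2].
* For $n=2$ it holds when $f^{[2]}(x,t,u)=\langle a(x,t),b(t,u)\rangle$ with bounded Borel Hilbert space valued $a,b$. This is due to Coine–Le Merdy–Skripka–Sukochev [CLSS] and Chattopadhyay–Coine–Giri–Pradhan [CCGP1].
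* The condition $f\in C^n$ does not suffice [CLPST, PSST].

The optimal class for $n\ge2$ is stated as an open problem in [CCGP2, §1]. We determine it for every $n$.

### Results

For a closed interval $J$, let $\|h\|_{OL(J)}$ be the least $C$ such that $\|h(A)-h(B)\|\le C\|A-B\|$ for all Hermitian matrices with spectra in $J$. For $f\in C^{n-1}(\mathbb R)$ define
$$Q_tf(x)=f^{[n-1]}(x,t,\dots,t)=\frac1{(n-2)!}\int_0^1f^{(n-1)}(t+s(x-t))(1-s)^{n-2}\,ds,$$
$$N_J(f)=\sup_{t\in J}\|Q_tf\|_{OL(J)},\qquad N(f)=N_{\mathbb R}(f).$$
For $n=2$, $Q_tf(x)=(f(x)-f(t))/(x-t)$.

If $A$ is bounded or $f$ is Lipschitz, we understand the remainder weakly. Thus "$R_n(f;A,K)\in S^1$" means that there is $R\in S^1$ with the following property. For all $v\in\operatorname{dom}A$ and all $w$, the function $F(s)=\langle f(A+sK)v,w\rangle$ is $n-1$ times differentiable near $0$, and $F(1)-\sum_{k<n}F^{(k)}(0)/k!=\langle Rv,w\rangle$. Derivatives in a stronger topology, when they exist, give the same operator.

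**Theorem A.** *Let $f\in C^{n-1}(\mathbb R)$.*

*(a) $R_n(f;A,K)\in S^1$ for all bounded $A$ and all $K\in S^n$ if and only if $N_J(f)<\infty$ for every compact interval $J$. In that case $f^{(n-1)}$ is locally Lipschitz and (1.1) holds for all such $A,K$.*

*(b) Let $f$ be Lipschitz. Then $R_n(f;A,K)\in S^1$ for all $A$, bounded or not, and all $K\in S^n$ if and only if $N(f)<\infty$. In that case (1.1) holds for all such $A,K$.*

*(c) With no growth assumption on $f$, the best constant in $\|R_n(f;A,K)\|_1\le M\|K\|_n^n$ for Hermitian matrices is comparable to $N(f)$, with constants depending only on $n$. If $N(f)<\infty$, there are $f_j\in C_c^\infty$ with $f_j\to f$ locally uniformly and $\sup_jN(f_j)<\infty$. For all $A$ and all $K\in S^n$, the operators $R_n(f_j;A,K)$ converge in $S^1$. The limit does not depend on the sequence and satisfies (1.1). It equals $R_n(f;A,K)$ if $A$ is bounded or $f$ is Lipschitz.*

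The integral defining $Q_tf$ gives $N(f)\le\|f^{(n-1)}\|_{OL(\mathbb R)}/n!$. So the class contains every $f$ with $f^{(n-1)}$ operator Lipschitz, and in particular $B^n_{\infty1}$.

Theorem A rests on a multiplier theorem. Let $H_0,\dots,H_m$ be finite-dimensional Hilbert spaces carrying Hermitian operators $A_0,\dots,A_m$. We write $P_\lambda$ and $P_E$ for spectral projections on any of them. For $X_i:H_i\to H_{i-1}$ put
$$T_\psi(X_1,\dots,X_m)=\sum\psi(\lambda_0,\dots,\lambda_m)P_{\lambda_0}X_1P_{\lambda_1}\cdots X_mP_{\lambda_m}.$$
Let $\mathbf p\in(1,\infty)^m$ with $1/p=\sum1/p_i\le1$. Let $\|\psi\|_{\mathbf p}$ be the supremum, over all such spaces, of the norm of $T_\psi:S^{p_1}\times\dots\times S^{p_m}\to S^p$. Call $\mathbf p$ *subcritical* if $p>1$ and *critical* if $p=1$. For subcritical $\mathbf p$, [PSS] gives $\|f^{[n]}\|_{\mathbf p}\le C\|f^{(n)}\|_\infty$. We settle the critical case.

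**Theorem B.** *For $f\in C^n(\mathbb R)$ and every critical $\mathbf p\in(1,\infty)^n$,*
$$N(f)\le\|f^{[n]}\|_{\mathbf p}\le C_{\mathbf p}\,N(f).$$

The criterion also gives the exact smoothness threshold. A modulus of continuity is a continuous, nondecreasing, subadditive function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

**Theorem C.** *The conditions of Theorem A(a) hold for every $f\in C^n$ with $|f^{(n)}(x)-f^{(n)}(y)|\le\omega(|x-y|)$ if and only if*
$$\omega(r)=O\big(1/\log\log(1/r)\big)\qquad(r\to0).$$

By comparison, the Besov class corresponds to the Dini condition $\int_0^1\omega(r)\,dr/r<\infty$.

For $n=2$, our sufficient condition is essentially the factorization condition of [CLSS, CCGP1], and Theorem B for $\mathbf p=(2,2)$ follows from [CLPST]. The main new work concerns all other exponents and all $n\ge3$.

### Method

We start from the central idea of Le Merdy, Todorov and Turowska [LTT]. A bilinear multiplier $S^2\times S^2\to S^1$ is a bounded family of linear multipliers of $S^1$, indexed by the middle variable. Its commutative case, which is the one we use, goes back to [CLPST, CLS].

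This principle needs two Hilbert–Schmidt arguments and a single middle variable, and for $n\ge3$ we have neither. We create them by factoring operators as a row times a column through an auxiliary middle space (§4). The factorization adapts the algebraic atomic decomposition of noncommutative martingales [BCPY, CRX]. Surplus variables are removed by the method of [PSS], with smooth cut-offs as in Caspers–Reimann [CR]. We arrange this so that the two outer variables are never repeated in a critical term.

## 2. Preliminaries

Inside a divided difference, $t^k$ means $t$ repeated $k$ times. Constants never depend on dimensions.

### Linear multipliers

Let $\|\psi\|_{\mathfrak M}$ be the supremum of the Schur multiplier norms on $S^1$ of the finite submatrices of $\psi(x,u)$. This norm is submultiplicative and satisfies $\|a(x)b(u)\|_{\mathfrak M}\le\|a\|_\infty\|b\|_\infty$. For a block diagonal symbol it is the supremum over the blocks. The $m\times m$ triangular truncation has norm comparable to $\log(1+m)$.

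For $h\in C^1$ one has $\|h\|_{OL(J)}=\|h^{[1]}\|_{\mathfrak M(J\times J)}$; see [AP2]. Hence, for $f\in C^n$,
$$N_J(f)=\sup_{t\in J}\|f^{[n]}(x,t^{n-1},u)\|_{\mathfrak M(J\times J)},\qquad \sup_J|f^{(n)}|\le n!\,N_J(f). \tag{2.1}$$

Let $\varphi_\varepsilon\ge0$ be a mollifier supported in $[-\varepsilon,\varepsilon]$. Averaging translates gives
$$N_J(f*\varphi_\varepsilon)\le N_{J+[-\varepsilon,\varepsilon]}(f). \tag{2.2}$$
Also, $N_J$ is lower semicontinuous for convergence in $C^{n-1}_{\rm loc}$, since then $Q_tf$ converges pointwise. By (2.1) and (2.2), $N(f)<\infty$ implies that $f^{(n-1)}$ is Lipschitz with constant at most $n!N(f)$. The local version holds too.

Write $h(x)=\int\hat h(\xi)e^{ix\xi}d\xi$, and let $\Sigma_k$ be the standard simplex. For $f\in C_c^{k+1}$,
$$f^{[k]}(\lambda_0,\dots,\lambda_k)=\int_{\mathbb R}\int_{\Sigma_k}\widehat{f^{(k)}}(\xi)\prod_{j=0}^ke^{is_j\xi\lambda_j}\,ds\,d\xi, \tag{2.3}$$
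$$\|\widehat{f^{(k)}}\|_1\le C\|f^{(k)}\|_2^{1/2}\|f^{(k+1)}\|_2^{1/2}. \tag{2.4}$$
In particular $N(f)<\infty$ for $f\in C_c^\infty$, and $\|h\|_{OL(\mathbb R)}\le C\|h'\|_2^{1/2}\|h''\|_2^{1/2}$ for $h\in C^2_c$.

### Multilinear multipliers

Until the end of §5, the spectra of $A_0,\dots,A_m$ are taken pairwise disjoint. Symbols then need only be defined for distinct variables. For continuous symbols this does not change $\|\psi\|_{\mathbf p}$.

Taking adjoints reverses the order of the variables and conjugates the symbol; this is what we mean by "symmetry". If
$$\psi=\alpha(\lambda_i,\dots,\lambda_j)\,\beta(\lambda_0,\dots,\lambda_i,\lambda_j,\dots,\lambda_m),$$
then
$$T_\psi(X_1,\dots,X_m)=T_\beta\big(X_1,\dots,X_i,T_\alpha(X_{i+1},\dots,X_j),X_{j+1},\dots,X_m\big). \tag{2.5}$$
If $\psi$ does not depend on $\lambda_0$ or on $\lambda_m$, then $X_1$ or $X_m$ factors out.

The freezing principle described in §1 reads
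$$\|\psi\|_{(2,2)}\le\sup_t\|\psi(\cdot,t,\cdot)\|_{\mathfrak M}. \tag{2.6}$$
Indeed, let $(e_j)$ be an eigenbasis of $A_1$ with eigenvalues $t_j$. Then $T_\psi(X,Y)=\sum_jT_{\psi(\cdot,t_j,\cdot)}(Xe_je_j^*Y)$, and $\sum_j\|Xe_j\|\|Y^*e_j\|\le\|X\|_2\|Y\|_2$.

For a finite family, let $\|(Z_j)\|_r=\|(\sum Z_j^*Z_j)^{1/2}\|_r$ be the $S^r$ norm of the column with entries $Z_j$. We use three known theorems, valid for $1<r<\infty$.

**(H)** *Hörmander–Mikhlin–Schur theorem* [CGPT, Theorem A]. If $\psi$ is $C^1$ off the diagonal, then
$$\|\psi\|_{(r)}\le C_r\sup_{x\ne y}\big(|\psi|+|x-y||\nabla\psi|\big).$$
The theorem is stated there on $L^2(\mathbb R)$. Our version follows by sending eigenvectors to normalized indicators of disjoint intervals that shrink to the eigenvalues.

**(M)** *Macaev's theorem* [GK]. Block triangular truncations have norm at most $C_r$ on $S^r$. Equivalently, one may restrict each row of a matrix to a set of columns, provided these sets are totally ordered by inclusion.

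**(K)** *Noncommutative Khintchine inequalities* [LP]. Let $\kappa=\mathbb E\|\sum\pm Z_j\|_r$. If $r\ge2$, then $\|(Z_j)\|_r+\|(Z_j^*)\|_r\le C_r\kappa$. If $r<2$, one can write $Z_j=c_j+e_j$ with $\|(c_j)\|_r+\|(e_j^*)\|_r\le C_r\kappa$.

## 3. Eliminating a variable

Put $\xi_i=\lambda_i-\lambda_{i-1}$. Fix a real $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$.

A symbol is *separable* if it has the form $\Psi(\xi_{i_1}/\xi_{i_0},\dots,\xi_{i_d}/\xi_{i_0})$, where $\Psi(\pm e^{t_1},\dots,\pm e^{t_d})$ is a Schwartz function for each choice of signs.

A function of three consecutive variables $x,y,z$ is *angular* if it is a smooth function of the point $[y-x:z-y]$ of the real projective line. We refer to three points of that line as $x=y$, $y=z$ and $x=z$.

**Lemma 1.**

*(a) Multiplication by a fixed separable symbol is bounded for every norm $\|\cdot\|_{\mathbf p}$, critical or subcritical.*

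*(b) An angular function vanishing at $x=y$ and at $y=z$ is separable.*

*(c) An angular function has finite norm for every subcritical $(p_1,p_2)$.*

*Proof.* (a) By Fourier inversion, a separable symbol is a superposition, with rapidly decreasing weights, of products of the functions $1_{\pm\xi_j>0}|\xi_j|^{is}$. Each of these acts on the single argument $X_j$, with norm $O(1+|s|)$ by (H).

(b) As a function of $\log|(z-y)/(y-x)|$, it decays exponentially with all its derivatives.

(c) Take $\kappa\in C_c^\infty(0,\infty)$ with $\kappa(1)=1$. The angular function $\alpha_0=\kappa\big(\frac{y-x}{z-x}\big)$ equals $0$ at $x=y$ and $1$ at $y=z$. Expand it as in (a). The factors involving $y-x$ act on $X_1$. Those involving $z-x$ act on the product, which lies in $S^p$ with $p>1$. So $\alpha_0$ has finite norm. By (b), every angular function is a linear combination of $1$, $\alpha_0$ and a separable function. ∎

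In §§3–5, $f$ is smooth and $N(f)<\infty$. We write $[\dots]$ for $f^{[n]}(\dots)$. A *difference* is a symbol $D=[\lambda_0^{a_0},\dots,\lambda_m^{a_m}]$ with $a_i\ge0$ and $\sum a_i=n+1$.

For any list $L$ of $n-1$ nodes, the recursion for divided differences gives
$$[v,w,L]=\sigma\,[v,t,L]+(1-\sigma)\,[t,w,L],\qquad \sigma=\frac{v-t}{v-w}. \tag{3.1}$$
If $v$ and $w$ both occur in $D$, iterate (3.1) until one of them disappears. This gives finite sums
$$D=\sum\sigma\,\pi(\sigma)D^w+\sum(1-\sigma)\,\pi(\sigma)D^v. \tag{3.2}$$
Here the $\pi$ are polynomials, and $D^w$ denotes a difference from which $w$, and no other variable, has disappeared. Only the multiplicities of $v,w,t$ change, and only that of $t$ increases.

**Lemma 2.** *Let $x,y,z$ be consecutive variables, in either order, all occurring in $D$. If $\alpha$ is angular and vanishes near $x=y$, then*
$$\alpha D=\sum(\text{angular})\,D^y+\sum(\text{separable})\,D^x, \tag{3.3}$$
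*and only the multiplicity of $z$ increases. Moreover,*
$$D=\sum(\text{angular})\,D^y+\sum(\text{separable})\,D^x+\sum(\text{separable})\,D^z. \tag{3.4}$$
*The coefficients do not depend on $f$, and the multiplicities of all other variables are unchanged.*

*Proof.* Use (3.2) with $(v,w,t)=(x,y,z)$. The function $\sigma=(x-z)/(x-y)$ is smooth on the support of $\alpha$, and $1-\sigma$ vanishes at $y=z$. Lemma 1(b) gives (3.3). For (3.4), take $\alpha=\chi\big(\frac{z-y}{y-x}\big)$. Apply (3.3) to $\alpha D$, and apply it with $x$ and $z$ interchanged to $(1-\alpha)D$. ∎

The next result is essentially [PSS, Theorem 5.3]. We include the short proof.

**Proposition 3.** *For every difference $D$ and every subcritical $\mathbf p$, $\|D\|_{\mathbf p}\le C\|f^{(n)}\|_\infty$. The same holds for critical $\mathbf p$ if $\lambda_0$ or $\lambda_m$ does not occur in $D$.*

*Proof.* Let $m=1$. If only one variable occurs, the claim is trivial. Otherwise apply (H), using
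$$(x-y)\,\partial_x[x^a,y^b]=a\big([x^{a+1},y^{b-1}]-[x^a,y^b]\big)$$
and the same identity in $y$.

Let $m\ge2$. A difference with a missing variable is bounded by Hölder's inequality and induction on $m$. The general case follows from (3.4), (2.5) and Lemma 1.

For the last assertion, factor out $X_1$ or $X_m$. The remaining exponents are subcritical. ∎

## 4. Creating a Hilbert–Schmidt factor

Let $Z$ be an operator between two of our spaces, with row variable $y$ and column variable $u$. Let $\Delta_k$ be the Schur multiplier by the indicator of $2^{k+1}\le|y-u|<2^{k+2}$. Then $Z=\sum_k\Delta_kZ$, a finite sum. Define
$$\|Z\|_{c,r}=\|(\Delta_kZ)_k\|_r.$$

For any operators $Z_j$, intervals $I_j$ and integers $k_j$,
$$\|(Z_jP_{I_j})_j\|_r+\|(\Delta_{k_j}Z_j)_j\|_r\le C_r\|(Z_j)_j\|_r\qquad(1<r<\infty). \tag{4.1}$$
To see this, regard the column $(Z_j)$ as one matrix. Each of its rows is restricted to the values of $u$ in at most two intervals. The indicator of an interval is a difference of indicators of right half-lines, and these are totally ordered by inclusion. So (M) applies.

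**Lemma 4.** *If $r\ge2$, then $\|Z\|_{c,r}+\|Z^*\|_{c,r}\le C_r\|Z\|_r$. If $1<r<2$, then $Z=Z'+Z''$ with $\|Z'\|_{c,r}+\|Z''^*\|_{c,r}\le C_r\|Z\|_r$.*

*Proof.* Take $\phi\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ on $2\le|x|\le4$. Let $\tilde\Delta_k$ have symbol $\phi(2^{-k}(y-u))$, so that $\Delta_k=\Delta_k\tilde\Delta_k$. By (H), $\|\sum\pm\tilde\Delta_kZ\|_r\le C\|Z\|_r$. Apply (K) and then (4.1). When $r<2$, (K) gives $\tilde\Delta_kZ=c_k+e_k$, and we take $Z'=\sum\Delta_kc_k$ and $Z''=\sum\Delta_ke_k$. ∎

Let $\mathcal D_k$ be the half-open dyadic intervals of length $2^k$. Translate the grid so that no endpoint is an eigenvalue of any of the operators under consideration.

**Lemma 5.** *Let $1<r<2$ and $1/r=1/2+1/q$. There is a finite decomposition $Z=\sum_Ia_Ib_I$ over dyadic intervals such that*
$$b_I=P_Ib_IP_I,\qquad a_I=P_{\{y:\ \operatorname{dist}(y,I)\ge|I|\}}\,a_IP_I,$$
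$$\Big(\sum_I\|a_I\|_2^2\Big)^{1/2}\|(b_I)_I\|_q\le C_r\|Z\|_{c,r}.$$
*In particular $\|Z\|_r\le C_r\|Z\|_{c,r}$.*

*Proof.* Assume $Z\neq0$. Put $Z_k=\Delta_kZ$, and let $k_0\le k\le k_1$ cover all nonzero terms. Put
$$d_k=\sum_{I\in\mathcal D_k}P_IZ_k^*Z_kP_I.$$
For $I\in\mathcal D_k$ we have $Z_kP_I=\sum_{|l|\le4}P_{I+l2^k}Z_kP_I$. For each $l$, the column $(P_{I+l2^k}Z_k)_{k,I}$ has norm $\|Z\|_{c,r}$. Hence (4.1) gives $\|(\sum d_k)^{1/2}\|_r\le C\|Z\|_{c,r}$.

Put $W_k=\varepsilon+\sum_{j\le k}d_j$ and $W=W_{k_1}$, with $\varepsilon>0$ so small that $\|W^{1/2}\|_r\le C\|Z\|_{c,r}$. Define
$$V_k=W_k^{1-r/2},\qquad\delta_{k_0}=V_{k_0},\qquad\delta_j=V_j-V_{j-1}\quad(j>k_0).$$
By operator monotonicity, $\delta_j\ge0$. Both $V_j$ and $\delta_j$ commute with $P_I$ whenever $|I|\ge2^j$. Put
$$a_j=\sum_{k\ge j}Z_kV_k^{-1}\delta_j^{1/2},\qquad a_I=a_jP_I,\qquad b_I=P_I\delta_j^{1/2}\qquad(I\in\mathcal D_j).$$
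Then $\sum_Ia_Ib_I=\sum_kZ_kV_k^{-1}\sum_{j\le k}\delta_j=Z$.

Let $I'\in\mathcal D_k$ contain $I$. The $k$-th term of $a_I$ has the left factor $Z_kP_{I'}$, whose rows lie at distance at least $2^k\ge|I|$ from $I'$. This proves the support condition.

Similarly, the $k$-th term of $a_j$ is supported where $2^k<|y-u|<5\cdot2^k$. At most three of these regions overlap. Therefore
$$\sum_I\|a_I\|_2^2\le3\sum_k\sum_{j\le k}\operatorname{tr}\big(Z_kV_k^{-1}\delta_jV_k^{-1}Z_k^*\big)=3\sum_k\operatorname{tr}\big(d_kW_k^{r/2-1}\big)\le\frac6r\operatorname{tr}W^{r/2}.$$
The last step uses the concavity of $W\mapsto\operatorname{tr}W^{r/2}$, in the form
$$\tfrac r2\operatorname{tr}\big(W_k^{r/2-1}d_k\big)\le\operatorname{tr}W_k^{r/2}-\operatorname{tr}W_{k-1}^{r/2}.$$

Finally, $\sum b_I^*b_I=W^{1-r/2}$ and $(1-r/2)q=r$. So $\|(b_I)\|_q=(\operatorname{tr}W^{r/2})^{1/q}$. Multiplying the two bounds gives the result. ∎

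The next lemma moves a variable of the symbol to the space through which $Z$ factors.

**Lemma 6.** *Let $2<p<\infty$, and let $\psi(x,y,u)$ be $C^1$ on $\{y\ne u\}$. Then*

*(a) $\ \|T_\psi(X,Z)\|_1\le C_p\big(\|\psi\|_{(p,2)}+\|(u-y)\partial_u\psi\|_{(p,2)}\big)\|X\|_p\|Z\|_{c,p'}$,*

*(b) $\ \|T_\psi(X,Z)\|_1\le C_p\big(\|\psi\|_{(2,2)}+\|(y-u)\partial_y\psi\|_{(2,2)}\big)\|X\|_p\|Z^*\|_{c,p'}$.*

*Proof.* (a) Apply Lemma 5 with $r=p'$, so that $1/p+1/q=1/2$. For $0\le\theta\le1$ put $c_I(\theta)=\inf I+\theta|I|$. Let $\mathcal G_\theta$ be the space $\bigoplus_IP_IH_2$, carrying the operator equal to $c_I(\theta)$ on the summand $I$. Its spectrum avoids the other spectra for $\theta=0$ and for all but finitely many $\theta$.

Let $a$ be the row $(a_I)$ and $b$ the column $(b_I)$. Let $a^\theta$ and $b^\theta$ be the row and column with entries
$$a_I^\theta=|I|\,(c_I(\theta)-A_1)^{-1}a_I,\qquad b_I^\theta=b_IP_{(c_I(\theta),\infty)}.$$
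The support condition gives $\|a^\theta\|_2\le\|a\|_2$, and (4.1) gives $\|b^\theta\|_q\le C\|b\|_q$.

Write $\psi_1=(u-y)\partial_u\psi$. For $u\in I$ and $\operatorname{dist}(y,I)\ge|I|$,
$$\psi(x,y,u)=\psi(x,y,c_I(0))+\int_0^11_{u>c_I(\theta)}\,\frac{|I|}{c_I(\theta)-y}\,\psi_1(x,y,c_I(\theta))\,d\theta.$$
Consequently
$$T_\psi(X,Z)=T_\psi(X,a)\,b+\int_0^1T_{\psi_1}(X,a^\theta)\,b^\theta\,d\theta,$$
where on the right the last space is $\mathcal G_0$, respectively $\mathcal G_\theta$. Hölder's inequality proves (a).

(b) Apply the same construction to $Z^*$, so that $Z=b^*a^*$. Now $y\in I$ and $\operatorname{dist}(u,I)\ge|I|$. With $\psi_2=(y-u)\partial_y\psi$, expanding in $y$ gives
$$T_\psi(X,Z)=T_\psi(Xb^*,a^*)+\int_0^1T_{\psi_2}\big(X(b^\theta)^*,(a^\theta)^*\big)\,d\theta.$$
Here $\mathcal G_\theta$ is the middle space. Since $1/p+1/q=1/2$, both arguments are controlled in $S^2$. ∎

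For trilinear symbols we name the variables $x,y,z,u$. Thus $\xi_1=y-x$, $\xi_2=z-y$ and $\xi_3=u-z$. Put
$$\chi_1=\chi(\xi_1/\xi_2),\qquad\chi_3=\chi(\xi_3/\xi_2).$$

**Lemma 7.** *$\|\chi_1\chi_3\|_{\mathbf p}<\infty$ for every critical $\mathbf p=(p_1,p_2,p_3)$.*

*Proof.* We first show that if $p_1>2$, then
$$\|T_{\chi_1\chi_3}(X_1,X_2,X_3)\|_1\le C\|X_1\|_{p_1}\big(\|X_2\|_{p_2}+\|X_2\|_{c,p_2}\big)\|X_3\|_{p_3}. \tag{4.2}$$

Let $\psi(x,y,u)=\chi\big(\frac{y-x}{u-y}\big)$. With $r_i=\xi_i/\xi_2$,
$$\chi_1\chi_3-\psi\chi_3=\Big(\chi(r_1)-\chi\Big(\frac{r_1}{1+r_3}\Big)\Big)\chi(r_3).$$
This function lies in $C_c^\infty(\mathbb R^2)$. It vanishes for $r_1$ near $0$ and for $r_3=0$. Hence it is separable, and by Lemma 1(a) it suffices to treat $\psi\chi_3$.

By (2.5), $T_{\psi\chi_3}(X_1,X_2,X_3)=T_\psi(X_1,Z)$ with $Z=T_{\chi_3}(X_2,X_3)$. Both $\psi$ and $(u-y)\partial_u\psi$ are angular in $(x,y,u)$. Lemmas 1(c) and 6(a) give
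$$\|T_\psi(X_1,Z)\|_1\le C\|X_1\|_{p_1}\|Z\|_{c,p_1'}.$$

Put $Z_j=T_{\chi_3}(\Delta_jX_2,X_3)$. The column $(Z_j)$ is $T_{\chi_3}$ applied to the column $(\Delta_jX_2)$ and to $X_3$, with $A_1$ replaced by a direct sum of copies of itself. So Lemma 1(c) gives
$$\|(Z_j)\|_{p_1'}\le C\|X_2\|_{c,p_2}\|X_3\|_{p_3}.$$
On the support of $\chi_3$ we have $\frac12<|u-y|/|z-y|<\frac32$. Therefore $\Delta_kZ=\sum_{|l|\le1}\Delta_kZ_{k+l}$, and (4.1) gives $\|Z\|_{c,p_1'}\le C\|(Z_j)\|_{p_1'}$. This proves (4.2).

By symmetry, if $p_3>2$ then (4.2) holds with $\|X_2^*\|_{c,p_2}$ in place of $\|X_2\|_{c,p_2}$.

If $p_2\ge2$, at least one of $p_1,p_3$ exceeds $2$, and Lemma 4 finishes the proof. If $p_2<2$, both exceed $2$. Split $X_2$ by Lemma 4 and apply one estimate to each piece. The $S^{p_2}$ norms of the pieces are controlled by Lemma 5. ∎

## 5. Proof of Theorem B

**Proposition 8.** *Let $m\ge2$ and $D=[\lambda_0,\lambda_1^{a_1},\dots,\lambda_{m-1}^{a_{m-1}},\lambda_m]$ with all $a_i\ge1$. Then $\|D\|_{\mathbf p}\le CN(f)$ for every critical $\mathbf p$.*

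*Proof.* Recall that $\|f^{(n)}\|_\infty\le n!N(f)$.

**The case $m=2$.** Here $D=[x,y^{n-1},u]$. By (2.1) and (2.6), $\|D\|_{(2,2)}\le N(f)$. By symmetry, it remains to treat $\mathbf p=(p,p')$ with $p>2$. We have
$$(u-y)\partial_uD=[x,y^{n-2},u^2]-D,\qquad(y-u)\partial_yD=(n-1)\big([x,y^n]-D\big).$$
The pair $(p,2)$ is subcritical, so Proposition 3 bounds the norms in Lemma 6(a) by $CN(f)$. The norms in Lemma 6(b) are at most $CN(f)$ by the $(2,2)$ case and the last assertion of Proposition 3. Split the second argument by Lemma 4, and apply Lemma 6(a) to one piece and Lemma 6(b) to the other.

**The case $m=3$.** Here $D=[x,y^b,z^c,u]$ with $b+c=n-1$. Call a symbol *good* if its $\mathbf p$-norm is at most $CN(f)$. The following symbols are good:

1. differences in which $x$ or $u$ is missing, by Proposition 3;
2. $[x,z^{n-1},u]$ times an angular function of $(x,y,z)$, and $[x,y^{n-1},u]$ times an angular function of $(y,z,u)$, by (2.5), Lemma 1(c) and the case $m=2$;
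3. a good symbol times a separable one.

Let $\rho=\chi\big(\frac{z-x}{z-y}\big)$. This angular function equals $1$ near $x=z$ and vanishes near $x=y$ and near $y=z$. In particular it is separable. Write
$$D=\rho D+(1-\rho)(1-\chi_3)D+(1-\rho)\chi_3D.$$

By (3.3) for the triple $(x,y,z)$, the first term is good. By (3.3) for the triple $(u,z,y)$, the symbol $(1-\chi_3)D$ is good. Hence so is the second term.

For the third term, iterate (3.1) with $(v,w,t)=(u,y,z)$ and $\sigma=\frac{u-z}{u-y}$:
$$D=\sigma^b[x,z^{n-1},u]+(1-\sigma)\sum_{j=0}^{b-1}\sigma^j[x,y^{b-j},z^{c+j+1}].$$
For $j\ge1$, the function $\chi_3\sigma^j$ is separable by Lemma 1(b). Thus $\chi_3D-\chi_3[x,y^b,z^{c+1}]$ is good. It remains to treat
$$\chi_3\,(1-\rho)\,[x,y^b,z^{c+1}].$$

Apply (3.2) with $(v,w,t)=(x,z,y)$. The ratio $\frac{x-y}{x-z}$ is smooth on the support of $1-\rho$. We obtain a finite sum of terms $\chi_3\,\alpha(x,y,z)\,G$, where $\alpha$ is angular and $G$ is a difference in $(x,y)$ alone or in $(y,z)$ alone.

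The factor $G$ acts on $X_1$ or on $X_2$, with norm at most $CN(f)$ by Proposition 3. By Lemma 1(b), $\alpha$ is a linear combination of $1$, $\chi_1$ and a separable function. The symbol $\chi_3$ has finite $\mathbf p$-norm by Lemma 1(c) and Hölder's inequality. The symbol $\chi_1\chi_3$ has finite $\mathbf p$-norm by Lemma 7. So every term is good.

**The case $m\ge4$.** Apply (3.4) to the interior variables $\lambda_1,\lambda_2,\lambda_3$. Each resulting difference has lost exactly one interior variable, and $\lambda_0$ and $\lambda_m$ still occur once. Now use (2.5), Lemma 1 and induction on $m$. ∎

Taking $m=n$ gives the upper bound in Theorem B for smooth $f$. For $f\in C^n$, use (2.2) and the pointwise convergence $(f*\varphi_\varepsilon)^{[n]}\to f^{[n]}$.

For the lower bound, let $A_0=\operatorname{diag}(x_i)$ and $A_n=\operatorname{diag}(u_j)$. For $0<i<n$ let $H_i=\mathbb C$ and $A_i=t$; equal spectra are allowed because $f^{[n]}$ is continuous. For unit vectors $v,w$,
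$$T_{f^{[n]}}(v,1,\dots,1,w^*)=\big(f^{[n]}(x_i,t^{n-1},u_j)\,v_i\bar w_j\big)_{i,j}. \tag{5.1}$$
The unit ball of $S^1$ is the convex hull of the operators $vw^*$. So (2.1) gives $N(f)\le\|f^{[n]}\|_{\mathbf p}$. This proves Theorem B. ∎

## 6. Proof of Theorem A

### Necessity

**Lemma 9.** *Let $f\in C^{n-1}$ and $\delta>0$. Suppose that $\|R_n(f;A,K)\|_1\le M\|K\|_n^n$ for all Hermitian matrices with $\operatorname{spec}A\subset J+[-1,1]$ and $\|K\|_n\le\delta$. Then $N_J(f)\le n2^nM$.*

*Proof.* For matrices and $f\in C^k$, the Daletskii–Krein formula says that the $k$-th Taylor coefficient of $f(A+sK)$ is $T_{f^{[k]}}(K,\dots,K)$; see [ST]. Let $g=f*\varphi_\varepsilon$ with $\varepsilon<1$. Then
$$R_n(g;A,K)=\int\varphi_\varepsilon(\tau)R_n(f;A-\tau,K)\,d\tau.$$
So $g$ satisfies the same estimate when $\operatorname{spec}A\subset J$. Replace $K$ by $sK$ and let $s\to0$. We get $\|T_{g^{[n]}}(K,\dots,K)\|_1\le M\|K\|_n^n$ for all Hermitian $K$.

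Take the data of (5.1), with all nodes in $J$. Let $A=\bigoplus_{i=0}^nA_i$ and $K=U+U^*$, where $U$ has superdiagonal blocks $v,1,\dots,1,w^*$. Then $\|K\|_n^n\le n2^n$. Only one path of length $n$ joins block $0$ to block $n$. Hence the $(0,n)$ block of $T_{g^{[n]}}(K,\dots,K)$ is the matrix (5.1) for $g$. Thus $N_J(g)\le n2^nM$. Let $\varepsilon\to0$. ∎

Suppose now that $N_J(f)=\infty$. By Lemma 9 there are matrices $A_j,K_j$ with $\operatorname{spec}A_j\subset J+[-1,1]$ such that
$$0<\|K_j\|_n^n\le2^{-j},\qquad\|R_n(f;A_j,K_j)\|_1\ge2^j\|K_j\|_n^n.$$
Repeat the $j$-th pair $m_j$ times, where $2^{-j}\le m_j\|K_j\|_n^n\le2^{1-j}$, and form the direct sums $A$ and $K$. Then $K\in S^n$, and $A$ is bounded if $J$ is compact. The diagonal blocks of the remainder have trace norms with infinite sum, so $R_n(f;A,K)\notin S^1$. This proves necessity in (a) and (b).

### Cut-offs

Fix $\beta\in C_c^\infty(-2,2)$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$. Put $\zeta_L(x)=\beta(x/L)^2$.

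**Lemma 10.** *For $f\in C^{n-1}$ and $L>0$,*
$$N(\zeta_Lf)\le C\Big(N_{[-5L,5L]}(f)+L^{-n}\sup_{[-5L,5L]}|f|\Big).$$

*Proof.* The scaling $f\mapsto L^{-n}f(L\,\cdot)$ reduces the claim to $L=1$. By mollification, it suffices to prove $N(\beta^2f)\le CM$ for smooth $f$, where $M=N_{[-4,4]}(f)+\sup_{[-4,4]}|f|$.

By (2.1) and interpolation, $|f^{(k)}|\le CM$ on $[-4,4]$ for $k\le n$. After changing $f$ outside $[-3,3]$, these bounds hold on $\mathbb R$. The Leibniz rule gives
$$\begin{aligned}(\beta h)^{[n]}(x,t^{n-1},u)={}&\beta(x)h^{[n]}(x,t^{n-1},u)+\beta^{[n]}(x,t^{n-1},u)h(u)\\&+\sum_{k=1}^{n-1}\beta^{[k]}(x,t^k)\,h^{[n-k]}(t^{n-k},u).\end{aligned}$$
Every term on the right but the first has $\mathfrak M$-norm at most $C\max_{k<n}\|h^{(k)}\|_\infty$.

Apply this to $h=\beta f$, and then to $h=f$ with $x$ and $u$ interchanged. It follows that $(\beta^2f)^{[n]}(x,t^{n-1},u)$ differs from $\beta(x)\beta(u)f^{[n]}(x,t^{n-1},u)$ by a symbol of norm at most $CM$. This settles $|t|\le3$.

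For $|t|>3$ we have $Q_t(\beta^2f)(x)=\beta(x)^2f(x)/(x-t)^{n-1}$. This function is supported in $[-2,2]$ and has $C^2$ norm at most $CM$. Now use (2.3) and (2.4). ∎

### Convergence in trace norm

For $f\in C_c^\infty$ and arbitrary self-adjoint $A_i$, define $T^{A_0,\dots,A_k}_{f^{[k]}}(X_1,\dots,X_k)$ by (2.3), with the product replaced by
$$e^{is_0\xi A_0}X_1e^{is_1\xi A_1}\cdots X_ke^{is_k\xi A_k}.$$
Put $B=A+K$. It is standard (see [ST]) that
$$R_n(f;A,K)=T^{B,A,\dots,A}_{f^{[n]}}(K,\dots,K),\qquad\frac{d^n}{ds^n}f(A+sK)=n!\,T^{A+sK,\dots,A+sK}_{f^{[n]}}(K,\dots,K).$$

Approximate each $A_i$ in norm by step functions of $A_i$, and then each $X_i$ in $S^n$ by finite matrices. Theorem B gives
$$\|T^{A_0,\dots,A_n}_{f^{[n]}}(X_1,\dots,X_n)\|_1\le CN(f)\prod_i\|X_i\|_n. \tag{6.1}$$
The same approximation shows that if $X_i=P_JX_iP_J$ for all $i$, the operator depends only on the values of $f$ near $J$.

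**Lemma 11.** *If $f_j\in C_c^\infty$, $\sup_jN(f_j)<\infty$ and $f_j\to0$ locally uniformly, then $\|R_n(f_j;A,K)\|_1\to0$.*

*Proof.* By (6.1), it suffices to find $X_1,\dots,X_n$, arbitrarily close to $K$ in $S^n$, for which $T^{B,A,\dots,A}_{f_j^{[n]}}(X_1,\dots,X_n)\to0$ in $S^1$.

By the Weyl–von Neumann theorem, $A$ is a diagonal operator plus a Hilbert–Schmidt operator. So there are finite rank projections $\Pi$ increasing to $1$, with ranges in $\operatorname{dom}A$, such that $\|A\Pi-\Pi A\|_2\to0$. Then
$$B\Pi-\Pi A=K\Pi+(A\Pi-\Pi A)\to K\quad\text{in }S^n.$$
For large $\Pi$ and a large compact interval $J$, put
$$Y=P_J^B\,\Pi\,P_J^A,\qquad X_1=BY-YA,\qquad X_i=P_J^AKP_J^A\quad(i\ge2).$$
These $X_i$ approximate $K$ in $S^n$.

We may replace $f_j$ by $h_j=\zeta_Lf_j$, where $L$ is fixed and $\zeta_L=1$ near $J$. The recursion for divided differences gives
$$T^{B,A,\dots,A}_{h_j^{[n]}}(BY-YA,X_2,\dots,X_n)=T^{B,A,\dots,A}_{h_j^{[n-1]}}(YX_2,\dots,X_n)-Y\,T^{A,\dots,A}_{h_j^{[n-1]}}(X_2,\dots,X_n).$$
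The right side has trace norm at most $2\|Y\|_1\|K\|^{n-1}\|\widehat{h_j^{(n-1)}}\|_1$.

The functions $f_j^{(n)}$ are uniformly bounded, so $f_j\to0$ in $C^{n-1}_{\rm loc}$. Hence $h_j^{(n-1)}\to0$ in $L^2$, while $h_j^{(n)}$ is bounded in $L^2$. Inequality (2.4) finishes the proof. ∎

### Sufficiency and the trace formula

Let $N(f)<\infty$. Then $|f(x)|\le N(f)|x|^n+O(1+|x|^{n-1})$. By Lemma 10 and (2.2), the functions
$$f_j=(\zeta_jf)*\varphi_{1/j}\in C_c^\infty$$
converge to $f$ locally uniformly, and $\limsup N(f_j)\le CN(f)$.

Take any sequence as in (c). Lemma 11, applied to differences, shows that $R_n(f_j;A,K)$ is Cauchy in $S^1$ and that its limit $R$ does not depend on the sequence. By (6.1),
$$\|R\|_1\le CN(f)\|K\|_n^n. \tag{6.2}$$
The bounded sequence $f_j^{(n)}$ converges weak* to $f^{(n)}$ in $L^\infty$, and $\eta_n\in L^1$. Passing to the limit in (1.1) gives $\operatorname{tr}R=\int f^{(n)}\eta_n$.

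Suppose that $A$ is bounded or $f$ is Lipschitz, and use the particular sequence above. In the Lipschitz case, $|f_j(x)|\le C_f(1+|x|)$. In both cases, for $v\in\operatorname{dom}A$, the functions $F_j(s)=\langle f_j(A+sK)v,w\rangle$ converge pointwise to $F(s)=\langle f(A+sK)v,w\rangle$. By (6.1), the $F_j^{(n)}$ are uniformly bounded. By Arzelà–Ascoli, $F\in C^{n-1}$ and $F_j\to F$ in $C^{n-1}_{\rm loc}$. Hence $R=R_n(f;A,K)$.

This proves (b). Together with (6.2) and Lemma 9, it also proves (c).

For (a), take $L>\|A\|+\|K\|$. Lemma 10 gives $N(\zeta_Lf)<\infty$, and $f$ and $\zeta_Lf$ have the same remainder. It remains to note that $\eta_n=0$ for $|x|>\|A\|+\|K\|$. Indeed, by (1.1) for test functions, $\eta_n$ is a polynomial on each of these two half-lines, and it is integrable. This proves Theorem A. ∎

## 7. Proof of Theorem C

**Sufficiency.** Fix a compact interval $J$ and $t\in J$. After a translation and a dilation depending only on $|J|$, we may assume that $t=0$ and $J\subset[-1,1]$.

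Subtract from $f$ its Taylor polynomial of degree $n$ at $0$. This changes $Q_0f$ by an affine function whose slope is bounded uniformly in $t$. Now $h(x)=Q_0f(x)=f(x)/x^{n-1}$, and
$$|h^{(l)}(x)|\le C\omega(|x|)\,|x|^{1-l}\qquad(l=0,1,2,\ x\ne0).$$

For $j\ge1$ let $E_j=\{2^{-j}<|x|\le2^{1-j}\}$. On $E_j$, the function $g(x)=h(x)/x$ is $O(1/\log(1+j))$. We bound the $\mathfrak M$-norm of $h^{[1]}(x,u)$ for $x\in E_j$ and $u\in E_k$. The point $0$ is then covered by continuity.

The region $|j-k|\le1$ is a union of three block diagonal regions. Each block has norm at most $C$. To see this, multiply $h$ by a bump function adapted to $|x|\approx2^{-j}$ and apply (2.3) and (2.4).

By symmetry it remains to treat $k\ge j+2$. There
$$h^{[1]}(x,u)=g(x)+\frac u{x-u}\big(g(x)-g(u)\big).$$
On the block diagonal region $k=j+d$, the symbol $\frac u{x-u}=\sum_{l\ge1}(u/x)^l$ has norm at most $\sum_{l\ge1}2^{-(d-1)l}$. This is summable over $d\ge2$. So the second term is a Schur multiplier.

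For the first term, it suffices to show that the matrix
$$\Big(\frac{1_{k>j}}{\log(1+j)}\Big)_{j,k\ge1}$$
is a Schur multiplier. Partition the positive integers into $B_0=\{1\}$ and $B_l=[2^{2^{l-1}},2^{2^l})$ for $l\ge1$. On $B_l$ the weight is $O(2^{-l})$, and triangular truncation has norm $O(2^l)$. So the diagonal blocks are uniformly bounded. The part with $j\in B_l$ and $k$ in a later block has rank one and norm $O(2^{-l})$, and these bounds are summable. Hence $N_J(f)<\infty$.

**Necessity.** We test on two geometric progressions, as in Davies's treatment of $|x|$ [D]. Let $f=0$ on $(-\infty,0]$ and $f^{(n)}(x)=\omega(x)$ for $x>0$. Then $f^{(n)}$ has modulus of continuity at most $\omega$. For $x>0$,
$$g(x):=\frac{f(x)}{x^n}=\frac1{(n-1)!}\int_0^1\omega(sx)(1-s)^{n-1}\,ds\ge c\,\omega(x),$$
because $\omega(sx)\ge\omega(x)/2$ for $s\ge1/2$. Moreover,
$$(Q_0f)^{[1]}(2^{-j},-2^{-k})=\frac{g(2^{-j})}{1+2^{j-k}}.$$
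The matrix $\big((1+2^{j-k})^{-1}\big)$ differs from $(1_{k>j})$ by a Toeplitz matrix with summable coefficients. Restricting to $1\le j,k\le m$, we get for large $m$
$$N_{[-1,1]}(f)\ge c\,\omega(2^{-m})\log m.$$
If $f$ satisfies the conditions of Theorem A(a), the left side is finite. So $\omega(2^{-m})=O(1/\log m)$, which by monotonicity is the stated condition. ∎
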